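# Lower bounds for the degree of a Cayley map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cayley degree of a connected reductive group $G$ is the least degree of a dominant, conjugation-equivariant rational map from $G$ to its Lie algebra. No group of Cayley degree greater than 2 was known. We show that every positive integer is the Cayley degree of a simple group, which answers two questions of Popov. The Cayley degree of $SL_n/\mu_m$ is exactly $n/m$ if $n/m$ is a prime power and $m\ge3$. The same holds for every value of $n/m$ once $m$ is sufficiently divisible. In these cases the Kostant–Michor map of the standard representation, divided by the normalized trace, has the least possible degree. For $n$ a power of 2, the Cayley degree of $SL_n$ is at least $n/2$. The proofs rest on a congruence for zero-cycles on a toric variety with an action of a finite abelian group. It bounds degrees from below by the exponent of a group of $R$-equivalence classes. Exceptional groups and products of spin groups are treated as examples.

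## Table of contents

1. Introduction
2. The Cayley degree and the maximal torus
3. Deformation of the fibers of an equivariant map
4. A congruence for zero-cycles and the general lower bound
5. The Cayley degree in type A
6. Centers of arbitrary order
7. Examples

References

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero, with Lie algebra $\mathfrak g$. Kostant and Michor [8] attached to each locally faithful representation $\pi$ of $G$ a dominant conjugation-equivariant morphism $\Phi_\pi:G\to\mathfrak g$. They found that its degree $\deg\pi$ is $n$ for the standard representation of $SL_n$, and $n$ or $n-1$ for the spin representation of $\mathrm{Spin}_n$.

How small can the degree be if all dominant equivariant rational maps
$$G\dashrightarrow\mathfrak g$$
are admitted? The minimum is the *Cayley degree* $\operatorname{Cay}(G)$ of Lemire, Popov and Reichstein [9]. In particular $\deg\pi\ge\operatorname{Cay}(G)$ for all $\pi$. Answering a question of Luna, they listed the simple groups with $\operatorname{Cay}(G)=1$. They then posed the problem of computing $\operatorname{Cay}(G)$ for simple $G$ ([9], Problem 10.10).

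**Examples** ([9], [10]).

1. $\operatorname{Cay}(G)=1$ for $G=PGL_n,\ SO_n,\ Sp_{2n},\ SL_3$.
2. $\operatorname{Cay}(G)=2$ for $G=G_2$, for $G=\mathrm{Spin}_n$ with $n\ge6$, and for $G=SL_{2m}/\mu_m$ with $m\ge3$.
3. $\operatorname{Cay}(SL_n)\le n-2$ for $n\ge3$, and $\operatorname{Cay}(SL_n/\mu_m)\le n/m$.

The lower bounds in this list come from proofs that some map cannot be birational. The later work on stably Cayley groups, such as [2], also concerns degree one. To our knowledge no group with $\operatorname{Cay}(G)>2$ has been found. Popov asked whether one exists, and whether the Cayley degree is unbounded, in particular among simple groups ([12], Problems 2.3 and 2.4). We answer both questions by computing exact values.

Write $n=em$, so that $e$ is the order of the center of $SL_n/\mu_m$. Let $m_p$ denote the largest power of the prime $p$ dividing $m$.

**Theorem** (5.3, 6.4). *One has*
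$$\operatorname{Cay}(SL_n/\mu_m)=e\tag{1}$$
*in each of the following cases: $e$ is a prime power and $m\ge3$; or $e$ is arbitrary and $m_p\ge pe$ for every prime $p$ dividing $e$. In particular, every positive integer is the Cayley degree of a simple group.*

The minimum in (1) is attained by $g\mapsto n\,\Phi(g)/\operatorname{tr}(g)$, where $\Phi$ is the Kostant–Michor map of the standard representation. For $SL_n$ itself we obtain the following.

**Theorem** (5.3, 5.4). *If $q$ is a prime power dividing $n$ and $3q\le n$, then $\operatorname{Cay}(SL_n)\ge q$. If $n$ is a power of the prime $p$, then $\operatorname{Cay}(SL_n)\ge n/p$. Consequently $\operatorname{Cay}(SL_n)\to\infty$ as $n\to\infty$ through the integers which are neither a prime nor twice a prime.*

So for $n=2^r\ge4$ one has
$$n/2\le\operatorname{Cay}(SL_n)\le n-2.\tag{2}$$
For these $n$, no equivariant rational map improves on the degree of $\Phi$ by more than a factor 2. All our lower bounds persist when $G$ is multiplied by a torus, or by any other connected reductive group.

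The prime power results come from a theorem valid for every $G$. Let $T$ be a maximal torus and $A$ an abelian subgroup of the Weyl group. Realize $A$ as the Galois group of an extension $L/K$ of iterated Laurent series fields, as in 4.1, and let $T_K$ be the corresponding twisted torus.

**Theorem** (4.2, 2.2). *If $A$ has prime power order, then $\operatorname{Cay}(G)$ is at least the exponent of the group $T_K(K)/R$ of $R$-equivalence classes.*

**Corollary** (7.1, 7.3). *The adjoint group of type $E_6$ and all simple groups of types $E_7$ and $E_8$ have Cayley degree at least 3. For every prime power $q$ there is a torus over $k(s,t)$ whose degree of irrationality is exactly $q$.*

The idea is to follow the fibers of a map $T\dashrightarrow\mathfrak t$ of degree $d$ along invariant rational curves in the target. The fixed points of $A$ on a compactification of $T$ fall into classes, and every fixed point lies in some invariant fiber. We show that the number of points of such a fiber in a given class obeys a hierarchy of congruences. If $d$ is too small, the congruences force some class to be missed by all these fibers.

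Several ingredients are borrowed. Viewing the fibers of a map as equivalent zero-cycles goes back to Mumford [11]. Alzati and Pirola [1] bounded degrees of irrationality by applying holomorphic forms to such fibers; toric varieties have no such forms. The use of fixed points of abelian groups is due to Reichstein and Youssin and to Kollár and Szabó [13]. The description of $R$-equivalence on tori by a torsor is due to Colliot-Thélène and Sansuc [4], and equivariant versions of these torsors are studied in [7]. The computations 5.1 and 5.2 are of a kind familiar from that theory. The main new step is the congruence 4.6, together with its use in 4.7.

We do not solve Problem 10.10 of [9] for all simple groups. What remains is described in 7.4.

## 2. The Cayley degree and the maximal torus

**2.1. The setting.** Points of varieties are $k$-points unless another ring is named. Let a finite group $A$ act on an irreducible variety $X$. We denote by $d_A(X)$ the least degree of a dominant, generically finite, $A$-equivariant rational map
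$$X\times U\dashrightarrow V,$$
where $U$ and $V$ range over the finite-dimensional representations of $A$. If there is no such map, $d_A(X)=\infty$.

This number depends only on the equivariant birational class of $X$. It does not change if $X$ is multiplied by a representation. For $B\subset A$ one has $d_B(X)\le d_A(X)$.

Finite groups act on tori by group automorphisms. The cocharacter lattice of a torus $T$ is denoted by $\check T$.

**2.2. Proposition.** *Let $T$ be a maximal torus of $G$, and let $A$ be a subgroup of the Weyl group. Then for every connected reductive group $G'$, possibly trivial,*
$$\operatorname{Cay}(G\times G')\ge d_A(T).$$

*Proof.* By [10], Lemma 2(b), the Cayley degree of a connected reductive group is the least degree of a dominant rational map from a maximal torus to its Lie algebra which is equivariant for the Weyl group. Apply this to $G\times G'$, with maximal torus $T\times T'$. The group $A$ acts trivially on $T'$, so $T'$ is open in a trivial representation of $A$. ∎

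**2.3. Lemma.** *Let $A$ act faithfully on a torus $T$ and trivially on a subtorus $Z$. Then $d_A(T)=d_A(T/Z)$.*

*Proof.* An automorphism which is trivial on $Z$ and on $T/Z$ is unipotent on $\check T$. If it has finite order, it is the identity. So $A$ acts faithfully on $T/Z$, and hence freely on a dense open subset. Over this subset the $Z$-torsor $T\to T/Z$ descends to the quotient by $A$, where it is generically trivial by Hilbert's Theorem 90. Thus $T$ is equivariantly birational to $(T/Z)\times Z$. ∎

**2.4. The tori of type A.** For $n=em$ put
$$T_{n,e}=\{(x_1,\dots,x_n;y)\in\mathbb G_m^{n+1}:\ x_1\cdots x_n=y^e\}.$$
The symmetric group $S_n$ permutes the $x_i$, and it acts trivially on the subtorus $Z=\{(c,\dots,c;c^m)\}$. The map $x\mapsto(x;1)$ identifies the diagonal torus of $SL_n/\mu_m$ with $T_{n,e}/Z$. By 2.2 and 2.3,
$$\operatorname{Cay}(SL_n/\mu_m)\ge d_A(T_{n,e})\qquad\text{for every }A\subset S_n.\tag{1}$$

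The Kostant–Michor map of the standard representation is $\Phi(g)=g-\frac1n\operatorname{tr}(g)1_n$. The map $g\mapsto n\Phi(g)/\operatorname{tr}(g)$ factors through $PGL_n$. There it is birational, with inverse $Y\mapsto[1_n+Y]$. On $SL_n/\mu_m$ it therefore has degree $e$, which gives the known bound
$$\operatorname{Cay}(SL_n/\mu_m)\le e.\tag{2}$$

## 3. Deformation of the fibers of an equivariant map

In this section $A$ is a finite abelian group and $X$ is an irreducible projective $A$-variety, possibly singular.

**3.1. Families of cycles.** For a character $\chi$ of $A$, let $\mathbb P^1_\chi$ be the projective line with the action $a\cdot t=\chi(a)t$. A *family of type $\chi$* in $X$ consists of a smooth projective curve $C$ with an $A$-action and of equivariant morphisms
$$\tau:C\to\mathbb P^1_\chi,\qquad h:C\to X,$$
with $\tau$ finite. The curve need not be connected, and the action need not be faithful.

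The *ends* of the family are the zero-cycles $z_0=h_*\tau^*[0]$ and $z_\infty=h_*\tau^*[\infty]$. They are effective, $A$-invariant and of degree $\deg\tau$. Being the two ends of a family generates an equivalence relation on invariant effective zero-cycles.

Let $C_0$ be a component of $C$, and let $B$ be the subgroup fixing $C_0$ pointwise. Then
$$B\subset\ker\chi,\qquad h(C_0)\subset X^B,\qquad[\ker\chi:B]\le\deg\tau.\tag{1}$$
The inequality holds because a general point of $C_0$ has stabilizer $B$, and its orbit under $\ker\chi$ lies in one fiber of $\tau$.

**3.2. Lemma.** *Let $Y$ be obtained from the projective space of a representation of $A$ by successive blow-ups in smooth invariant centers. Then any two points of $Y^A$ are joined by a chain of equivariant morphisms $\gamma:\mathbb P^1_\chi\to Y$. Here $\chi$ may vary along the chain, and each $\gamma$ joins $\gamma(0)$ to $\gamma(\infty)$.*

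*Proof.* Two distinct fixed points of the projective space of a representation are spanned by eigenvectors $u,u'$. They are joined by $t\mapsto[u+tu']$, which is equivariant for the quotient of the two characters.

Suppose the assertion holds for $Y$, and let $Y'\to Y$ be the blow-up of a smooth invariant center $Z$ with normal bundle $\mathcal N$. The fiber over a point of $Y^A$ is a point or the projective space of a representation. So it suffices to lift each equivariant $\gamma:\mathbb P^1_\chi\to Y$ equivariantly to $Y'$.

If the image of $\gamma$ is not contained in $Z$, there is a unique lift, and it is equivariant. Otherwise the sections of $\gamma^*\mathcal N$ over $\mathbb P^1\setminus\{\infty\}$ form a nonzero representation of $A$, which contains an eigenvector. This section defines an equivariant rational lift of $\gamma$ to $\mathbb P(\mathcal N)\subset Y'$, and the lift extends to $\mathbb P^1$. ∎

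**3.3. Theorem.** *Suppose that $d=d_A(X)$ is finite. Then there is an equivalence class $\mathcal Z$ of invariant effective zero-cycles of degree $d$ on $X$ with the following property: every smooth point of $X$ fixed by $A$ lies in the support of some member of $\mathcal Z$.*

*Proof.* Let $f:X\times U\dashrightarrow V$ be equivariant and dominant of degree $d$. Send a general point of $V$ to the projection to $X$ of its fiber. This defines an equivariant rational map
$$\phi:\mathbb P(V\oplus k)\dashrightarrow\operatorname{Sym}^dX.$$
By [14], Theorem 1, an equivariant rational map to a complete variety becomes regular after a sequence of blow-ups in smooth invariant centers. We obtain a morphism $\phi:Y\to\operatorname{Sym}^dX$, with $Y$ as in 3.2.

We first show that the cycles $\phi(y)$, for $y\in Y^A$, are all equivalent. Let $\gamma:\mathbb P^1_\chi\to Y$ be equivariant. Since the characteristic is zero, the value of $\phi\gamma$ at the generic point is an effective zero-cycle $\sum n_iP_i$ of degree $d$ on $X_{k(t)}$. Let $C_i$ be the normalization of the closure of $P_i$ in $\mathbb P^1\times X$, and put
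$$C=\bigsqcup_iC_i\times\{1,\dots,n_i\}.$$
The group $A$ permutes the $P_i$ and preserves their multiplicities. Hence it acts on $C$, and the two projections form a family $(C,\tau,h)$ of type $\chi$. The morphisms $t\mapsto h_*\tau^*[t]$ and $\phi\gamma$ from $\mathbb P^1$ to $\operatorname{Sym}^dX$ agree generically, so they are equal. Thus $\phi(\gamma(0))$ and $\phi(\gamma(\infty))$ are equivalent. By 3.2, all of $\phi(Y^A)$ lies in one class $\mathcal Z$.

Now let $x$ be a smooth fixed point of $X$. The point $(x,0)$ is a smooth fixed point of $X'=X\times\mathbb P(U\oplus k)$. Choose local parameters there which are eigenvectors of $A$. Assign to a power series in these parameters its lexicographically least exponent. This defines an $A$-invariant valuation of $k(X')$, with residue field $k$ and center $(x,0)$.

The closure of the graph of $f$ in $X'\times Y$ is a complete equivariant model of $k(X')$. The center of the valuation on it is therefore a fixed closed point $((x,0),y)$. The condition $x'\in\operatorname{supp}\phi(y')$ on points $((x',u),y')$ of $X'\times Y$ is closed, and it holds on a dense subset of the graph. Hence $x\in\operatorname{supp}\phi(y)$, with $y\in Y^A$. ∎

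## 4. A congruence for zero-cycles and the general lower bound

In this section $A$ is a finite abelian $p$-group acting on a torus $T$.

**4.1. The group $\Gamma_A(T)$.** Choose generators $\psi_1,\dots,\psi_r$ of the character group of $A$. Let $A$ act on
$$L=k((t_1))\cdots((t_r))\qquad\text{by}\qquad a(t_i)=\psi_i(a)t_i.$$
The action is faithful. Put $K=L^A$.

The natural valuation $v:L^*\to\mathbb Z^r$ is henselian and $A$-invariant, and its residue field is $k$. Let $\mathcal O$ be its ring and $\mathfrak m$ the maximal ideal. Then $\mathcal O^*=k^*\times(1+\mathfrak m)$, and $1+\mathfrak m$ is uniquely divisible.

Let $A$ act diagonally on $T(L)=\check T\otimes L^*$. The invariants $T(L)^A$ are the $K$-points of the twisted torus $T_K$. Let $R\subset T(L)^A$ be the subgroup generated by the *norms*
$$\prod_{a\in A/B}a(\lambda\otimes c),\qquad B\subset A,\quad\lambda\in\check T^B,\quad c\in(L^B)^*.\tag{1}$$
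We put
$$\Gamma_A(T)=T(L)^A/R.$$
By [4] this is the group of $R$-equivalence classes of $T_K(K)$. We shall use only the definition just given.

**4.2. Theorem.** *If $\Gamma_A(T)$ contains an element of order $q$, then $d_A(T)\ge q$.*

The proof occupies the rest of this section.

**4.3. The classes of fixed points.** By [3] there is a smooth projective fan in $\check T\otimes\mathbb R$ which is invariant under $A$. Let $X\supset T$ be its toric variety, and let $\Sigma$ be the set of primitive generators of its rays.

Put $P=\mathbb G_m^\Sigma$, and let $S$ be the kernel of the natural surjection $P\to T$. By Cox's construction [6], this surjection extends to a Zariski locally trivial $S$-torsor $\mathcal U\to X$, where $\mathcal U$ is open in $\mathbb A^\Sigma$. The group $A$ permutes the coordinates of $\mathbb A^\Sigma$, and all these maps are equivariant.

We note that
$$S^B\text{ is a torus for every subgroup }B\subset A.\tag{1}$$
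Indeed, an element of $\check T$ has a unique expression as a nonnegative integral combination of elements of $\Sigma$ lying in one cone. If the element is $B$-invariant, so is this expression. Thus $P^B$ is a torus whose cocharacter lattice maps onto the saturated sublattice $\check T^B$ of $\check T$. Hence the kernel $S^B$ of $P^B\to T$ is connected.

Write $\mathcal H(B)=H^1(B,S(k))$ additively. The group $A$ acts on $\mathcal H(B)$ through its action on $S$, and $B$ acts trivially. This action commutes with restriction and corestriction.

For $x\in X^B$ choose $u\in\mathcal U$ above $x$, and write $bu=s_bu$ for $b\in B$. Then $(s_b)$ is a cocycle, and its class
$$\theta_B(x)\in\mathcal H(B)$$
does not depend on $u$. These classes are compatible with restriction to subgroups, and $\theta_B(ax)=a\,\theta_B(x)$ for $a\in A$. Moreover
$$\theta_B\text{ is locally constant on }X^B.\tag{2}$$
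To see this, use a local section of $\mathcal U\to X$. The cocycle then depends regularly on $x$. The cocycles form a diagonalizable group in which the coboundaries form a closed subgroup. The quotient $\mathcal H(B)$ is killed by $|B|$, so it is finite.

**4.4. Lemma.** *Let $M=H^1(A,S(L))$, and let $\iota:\mathcal H(A)\to M$ be the natural map.*

1. *If $A/A'$ is cyclic, then $\iota$ kills the kernel of the restriction $\mathcal H(A)\to\mathcal H(A')$.*
2. *The set $\iota\theta_A(X^A)$ contains a subgroup of $M$ which has $\Gamma_A(T)$ as a quotient.*

*Proof.* (1) A class in the kernel is represented by a cocycle $(s_b)$ of $A/A'$ with values in $S'=S^{A'}$. This is a torus by 4.3.1. Let $a$ generate $A/A'$, and let $S_0$ be the identity component of the fixed group of $a$ in $S'$. The Lie algebra of $S'$ is the sum of the kernel and the image of $a-1$. Hence
$$S'=S_0\cdot\{a(s)s^{-1}:s\in S'\}.$$
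After changing the cocycle by a coboundary we may assume $s_a\in S_0$. Then all its values lie in $S_0$. Since $A$ acts trivially on the torus $S_0$, Hilbert's Theorem 90 gives $H^1(A,S_0(L))=0$.

(2) Consider the exact sequence
$$P(L)^A\to T(L)^A\xrightarrow{\ \partial\ }M.$$
The decomposition of $\Sigma$ into orbits shows that the image of $P(L)^A$ is generated by norms 4.1.1. So $\Gamma_A(T)$ is a quotient of the image of $\partial$.

Let $\xi\in T(L)^A$. As $X$ is proper, $\xi$ extends to an invariant $\mathcal O$-point of $X$. Its reduction $x$ lies in $X^A$. Lift this $\mathcal O$-point to $u\in\mathcal U(\mathcal O)$, and write $a(u)=s_au$ with $s_a\in S(\mathcal O)$. The cocycle $(s_a)$ represents $\partial\xi$, and its reduction represents $\theta_A(x)$. Now $S(\mathcal O)$ is, as an $A$-module, the product of $S(k)$ and the kernel of reduction. That kernel is uniquely divisible, so its first cohomology vanishes. Hence $\partial\xi=\iota\theta_A(x)$. ∎

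**4.5. Labels.** Let $\delta$ be a power of $p$, possibly 1. Suppose that the stabilizer $A_x$ of $x\in X$ has index at most $\delta$. We define the *$\delta$-label* of $x$ by
$$\nu_\delta(x)=\frac{\delta}{[A:B]}\;\iota\operatorname{cor}_B^A\theta_B(x)\in M,\tag{1}$$
where $B\subset A_x$ is any subgroup of index at most $\delta$ in $A$. Restriction followed by corestriction is multiplication by the index, so $\nu_\delta(x)$ does not depend on $B$. The label is constant on $A$-orbits, and
$$\nu_{p\delta}(x)=p\,\nu_\delta(x),\qquad\nu_1(x)=\iota\theta_A(x)\quad\text{for }x\in X^A.\tag{2}$$

For an effective zero-cycle $z$ and $g\in M$, let $\sigma_\delta(z,g)$ be the total multiplicity in $z$ of the points $x$ with $[A:A_x]\le\delta$ and $\nu_\delta(x)=g$.

**4.6. Proposition.** *If $z$ and $z'$ are equivalent in the sense of 3.1, then*
$$\sigma_\delta(z,g)\equiv\sigma_\delta(z',g)\pmod{p\delta}$$
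*for all $\delta$ and all $g\in M$.*

*Proof.* It suffices to treat the two ends of a family $(C,\tau,h)$ of type $\chi$. By additivity we may assume that $A$ permutes the components of $C$ transitively. Fix a component $C_0$. Let $H$ be its stabilizer and $B$ its pointwise stabilizer, and put $A'=\ker\chi$. Since $A$ is abelian, $H$ and $B$ are the same for all components.

For $c\in C$ above $0$ or $\infty$ put
$$r_c=[A_c\cap A':B],\qquad\omega(c)=[A:A_c]\,r_c=[A:A'A_c]\,[A':B].\tag{1}$$
The number $\omega(c)$ is a power of $p$. The map $\tau$ factors through $C\to C/A'$, whose ramification index at $c$ is $r_c$. So $\omega(c)$ divides the total multiplicity of the orbit $Ac$ in its fiber of $\tau$.

Call $c$ *light* if $\omega(c)\le\delta$, and *heavy* otherwise. The total multiplicity of a heavy orbit is divisible by $p\delta$. If $c$ is light, then $[A:A_c]\le\delta$, so $h(c)$ has a $\delta$-label.

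*We claim that this label is the same for all light points, whether they lie above $0$ or above $\infty$.* Labels are constant on orbits, so it suffices to consider light points $c\in C_0$. For these $B\subset A_c\subset H$.

By 4.3.2 the class $\beta=\theta_B(h(c))$ is the same for all points $c$ of $C_0$. In particular it is $H$-invariant. Therefore
$$\beta'=\operatorname{cor}_B^{A'}\beta\in\mathcal H(A')$$
is invariant under $A'H$, and we may form $\beta''=\sum_{a\in A/A'H}a\beta'$.

Put $\theta_c=\theta_{A_c}(h(c))$. Its restriction to $B$ is $\beta$, so that
$$r_c\operatorname{res}_{A_c\cap A'}\theta_c=\operatorname{cor}_B^{A_c\cap A'}\beta.$$
The double coset formula now gives
$$r_c\operatorname{res}_{A'}\operatorname{cor}_{A_c}^A\theta_c
=\sum_{a\in A/A'A_c}a\operatorname{cor}_{A_c\cap A'}^{A'}\bigl(r_c\operatorname{res}_{A_c\cap A'}\theta_c\bigr)
=\sum_{a\in A/A'A_c}a\beta'
=[A'H:A'A_c]\,\beta''.$$
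Since $c$ is light, $\delta/\omega(c)$ is an integer. Multiplying by it and using (1), we obtain
$$\operatorname{res}_{A'}\Bigl(\frac{\delta}{[A:A_c]}\operatorname{cor}_{A_c}^A\theta_c\Bigr)=\frac{\delta}{[A:A'H]\,[A':B]}\;\beta''.\tag{2}$$
The right side does not depend on $c$. As $A/A'$ is cyclic, 4.4.1 shows that the image under $\iota$ of the class in parentheses does not depend on $c$ either. This image is $\nu_\delta(h(c))$, and the claim is proved.

Let $g_0$ be the common label; choose it arbitrarily if there are no light points. A heavy orbit maps onto a single orbit in $X$. So it is counted in $\sigma_\delta$ either entirely or not at all, and it contributes $0$ modulo $p\delta$. The light points in either fiber have total multiplicity congruent to $\deg\tau$ modulo $p\delta$. Hence for $t=0$ and for $t=\infty$,
$$\sigma_\delta(z_t,g)\equiv\begin{cases}\deg\tau&\text{if }g=g_0,\\0&\text{if }g\ne g_0,\end{cases}\pmod{p\delta}.\qquad∎$$

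**4.7. Proof of Theorem 4.2.** The group $M$ is killed by $|A|$. By 4.4.2, therefore, $q=p^s$ for some $s$, and $\iota\theta_A(X^A)$ contains a cyclic group $\Lambda$ of order $p^s$. Suppose that $d=d_A(T)=d_A(X)$ is less than $p^s$, and let $\mathcal Z$ be the class given by 3.3.

We construct, for $j=s,s-1,\dots,0$, elements $g_j\in p^j\Lambda$ such that
$$\sigma_{p^j}(z,g_j)<p^j\qquad\text{for all }z\in\mathcal Z.\tag{1}$$
For $j=s$ take $g_s=0$. Then (1) holds because $d<p^s$.

Suppose $g_{j+1}$ has been found. The equation $pg=g_{j+1}$ has exactly $p$ solutions $g\in p^j\Lambda$. Summing over them and using 4.5.2, we get
$$\sum_g\sigma_{p^j}(z,g)\le\sigma_{p^{j+1}}(z,g_{j+1})<p^{j+1}\qquad\text{for all }z\in\mathcal Z.$$
Each summand thus lies in $\{0,\dots,p^{j+1}-1\}$. By 4.6 its residue modulo $p^{j+1}$ does not depend on $z\in\mathcal Z$. So the summand itself does not depend on $z$. One of the $p$ summands is less than $p^j$, and we take the corresponding $g$ as $g_j$.

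For $j=0$, inequality (1) says that no member of $\mathcal Z$ contains a fixed point $x$ with $\iota\theta_A(x)=g_0$. But such a fixed point exists, since $g_0\in\Lambda$. This contradicts 3.3. ∎

## 5. The Cayley degree in type A

We keep the notation of 4.1, and we write characters of $A$ additively. For $f\in L^*$ with $v(f)=(j_1,\dots,j_r)$ put $\bar v(f)=\sum j_i\psi_i$. Then $a(f)/f$ has residue $\bar v(f)(a)$ for each $a\in A$. In particular, $\bar v(f)$ is trivial on every subgroup that fixes $f$.

**5.1. Proposition.** *Let $q$ be a prime power with $q\mid e$, $e\mid n$ and $3q\le n$. Then there is a subgroup $A\cong\mu_q\times\mu_q$ of $S_n$, with all orbits of size $q$, such that $d_A(T_{n,e})\ge q$.*

*Proof.* Let $\psi_1,\psi_2$ be the two projections of $A=\mu_q\times\mu_q$, so that $L=k((t_1))((t_2))$. For $3\le j\le n/q$ put $\psi_j=-\psi_1-\psi_2$. Identify $\{1,\dots,n\}$ with the disjoint union of the sets $O_j=A/\ker\psi_j$, for $1\le j\le n/q$. This embeds $A$ in $S_n$.

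A point $\xi=(x;y)$ of $T_{n,e}(L)^A$ satisfies $a(x_i)=x_{ai}$ and $a(y)=y$. For $i\in O_j$, the values $v(x_i)$ and $\bar v(x_i)$ depend only on $j$. Call them $v_j$ and $\bar v_j$. As $\ker\psi_j$ fixes $x_i$, we have $\bar v_j=\ell_j\psi_j$ for a unique $\ell_j\in\mathbb Z/q$.

The equation of the torus gives $q\sum v_j=e\,v(y)$ in $\mathbb Z^2$. Hence $\sum v_j=(e/q)\,v(y)$. Since $\bar v(y)=0$, it follows that $\sum\ell_j\psi_j=0$, that is,
$$\ell_1=\ell_2=\sum_{j\ge3}\ell_j.$$
Let $\ell(\xi)$ be this common value. Then $\ell:T_{n,e}(L)^A\to\mathbb Z/q$ is a homomorphism.

It is surjective. To see this, let the coordinates on $O_1,O_2,O_3$ be the conjugates of $t_1$, $t_2$, $(t_1t_2)^{-1}$ respectively, and let the other $x_i$ be 1. The product of all $x_i$ is a constant, and we take for $y$ an $e$-th root of it in $k$. This point has $\ell=1$.

Finally, $\ell$ kills $R$. If $\xi$ is a norm 4.1.1, its coordinates are monomials in the conjugates of $c$. So $\ell(\xi)\psi_1$ and $\ell(\xi)\psi_2$ both lie in the cyclic group generated by $\bar v(c)$. These two characters generate the direct sum of two copies of the subgroup $\langle\ell(\xi)\rangle\subset\mathbb Z/q$. That sum is cyclic only if $\ell(\xi)=0$.

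Thus $\Gamma_A(T_{n,e})$ maps onto $\mathbb Z/q$, and 4.2 applies. ∎

**5.2. Proposition.** *Let $n=p^r$ with $r\ge1$, and let $A=(\mathbb Z/p)^r\subset S_n$ act simply transitively. If $T$ is the diagonal torus of $SL_n$, then $d_A(T)\ge n/p$.*

*Proof.* The first coordinate identifies $T(L)^A$ with the group of $x\in L^*$ satisfying $N_{L/K}(x)=1$. Such an $x$ is a unit whose residue lies in $\mu_n$. The constants show that every element of $\mu_n$ occurs as a residue.

If $x$ comes from a norm 4.1.1, it is a monomial in the conjugates of $c$. Its total degree is zero, because the entries of $\lambda\in\check T$ sum to zero. So $x$ is a product of elements $(a(c)/c)^{\pm1}$, and these have residues in $\mu_p$. Thus $\Gamma_A(T)$ maps onto $\mu_n/\mu_p$, and 4.2 applies. ∎

**5.3. Theorem.** *Let $n=em$.*

1. *If $q$ is a prime power dividing $e$ and $3q\le n$, then $\operatorname{Cay}(SL_n/\mu_m)\ge q$.*
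2. *If $e$ is a prime power and $m\ge3$, then $\operatorname{Cay}(SL_n/\mu_m)=e$.*
3. *If $n$ is a power of the prime $p$, then $\operatorname{Cay}(SL_n)\ge n/p$.*

*Proof.* Assertion (1) follows from 5.1 and 2.4.1. For (2) take $q=e$ and use 2.4.2. Assertion (3) follows from 5.2 and 2.2. ∎

For instance, $SL_9/\mu_3$, $SL_{12}/\mu_3$ and $SL_{15}/\mu_3$ have Cayley degrees 3, 4 and 5.

**5.4. Corollary.** *For each $c$ there are only finitely many $n$ with $\operatorname{Cay}(SL_n)\le c$ which are neither a prime nor twice a prime.*

*Proof.* Take such an $n$, and let $p^j$ be the largest prime power dividing it. If $3p^j\le n$, then $p^j\le c$ by 5.3.1, and hence $n\le c!$. Otherwise $n=p^j$ or $n=2p^j$, with $j\ge2$. Then 5.3.3, respectively 5.3.1, gives $p^{j-1}\le c$. Hence $n\le2c^2$. ∎

## 6. Centers of arbitrary order

Theorem 4.2 treats one prime at a time. To reach an arbitrary $e$ we construct labels for which the congruence 4.6 is replaced by an equality.

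**6.1. A model of $T_{n,e}$.** Let $e\ge2$, and let $\varepsilon$ be the product of the primes dividing $e$. Let $A\subset S_n$ be an abelian group, of exponent dividing $\varepsilon$, which acts freely on $\{1,\dots,n\}$.

Call a subgroup $B\subset A$ *large* if $e\varepsilon$ divides $|B|$. For large $B$, a *$B$-weight* is a vector $w\in\varepsilon\mathbb Z_{\ge0}^n$ whose entries sum to $|B|/e$ on each $B$-orbit. Such vectors exist, and they are finite in number. For each of them put
$$u_w=x_1^{w_1}\cdots x_n^{w_n}/y.$$

Let $F$ be the set of characters of $T_{n,e}$ consisting of the $x_i$, of $y$, of the $x_i/x_j$, and of the $u_w$ for all large $B$. It is finite and $A$-stable. Let $X$ be the closure of $T_{n,e}$ in $(\mathbb P^1)^F$. This is a projective $A$-variety containing $T_{n,e}$ as an open subset. Each member of $F$ extends to a morphism $X\to\mathbb P^1$.

**6.2. Lemma.** *Let $\xi\in X$ be fixed by a large subgroup $B$, and let $w$ be a $B$-weight. Then $\kappa(\xi)=u_w(\xi)$ lies in $\mu_{e\varepsilon}$ and does not depend on $B$ or $w$. The function $\kappa$ is locally constant on $X^B$.*

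*Proof.* Let $b\in B$. The $\varepsilon$ functions $x_{b^{j+1}i}/x_{b^ji}$, for $0\le j<\varepsilon$, are translates of one another under $B$. So they take the same value in $\mathbb P^1$ at $\xi$. Their product is 1, so this value is neither $0$ nor $\infty$, and it lies in $\mu_\varepsilon$. It follows that every monomial in the $x_i$ whose exponents sum to zero on each $B$-orbit is regular at $\xi$, with value in $\mu_\varepsilon$.

The function $u_w^e=\prod_ix_i^{ew_i-1}$ is such a monomial. Hence $u_w(\xi)\in\mu_{e\varepsilon}$. In particular $u_w$ takes finitely many values on $X^B$, so it is locally constant there.

If $w'$ is another $B$-weight, then $u_w/u_{w'}$ is the $\varepsilon$-th power of such a monomial, and so has value 1 at $\xi$. Finally, the stabilizer $A_\xi\supset B$ is large, and every $B$-weight is an $A_\xi$-weight. This proves the independence of $B$. ∎

**6.3. Theorem.** *Let $n_i=e_im_i$ with $e_i\ge2$ for $1\le i\le r$, and put $D=e_1\cdots e_r$. Suppose that $(m_i)_p\ge pD$ whenever the prime $p$ divides $e_i$. Then there are abelian subgroups $A_i\subset S_{n_i}$ such that, with $A=\prod A_i$,*
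$$d_A\Bigl(\prod_iT_{n_i,e_i}\Bigr)\ge D.$$

*Proof.* Let $A_i$ be the product, over the primes $p\mid e_i$, of the elementary abelian groups of order $(n_i)_p$. Its order divides $n_i$, so we may let it act freely on $\{1,\dots,n_i\}$. Let $X_i$ be the model of 6.1, and put $X=\prod X_i$. If each coordinate $\xi_i$ of a point $\xi\in X$ has a large stabilizer in $A_i$, we give $\xi$ the label $\kappa(\xi)=(\kappa(\xi_i))_i$.

Suppose that $d=d_A(X)<D$. Consider a family $(C,\tau,h)$ of type $\chi$ and degree $d$. Let $C_0$ be a component, with pointwise stabilizer $B$. The index $[A:\ker\chi]$ is squarefree, and $[\ker\chi:B]<D$ by 3.1.1. Hence $[A:B]_p<pD$ for every prime $p$. The index $[A_i:B\cap A_i]$ divides $[A:B]$. So for $p\mid e_i$,
$$|B\cap A_i|_p>\frac{(n_i)_p}{pD}\ge(e_i)_p.$$
This means that $B\cap A_i$ is large for every $i$.

By 6.2, the label is defined and constant on $h(C_0)$. The component $C_0$ therefore contributes the same label, with the same multiplicity, to both ends of the family. Consequently all cycles in the class $\mathcal Z$ of 3.3 carry the same multiset of $d$ labels.

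Now take the points of $X$ with coordinates $\xi_i=(1,\dots,1;\zeta_i)$, where $\zeta_i\in\mu_{e_i}$. They are smooth and fixed by $A$, and their labels $(\zeta_i^{-1})_i$ take $D$ different values. By 3.3 each of these values occurs in the multiset. This contradicts $d<D$. ∎

**6.4. Theorem.** *Let $n=em$, and suppose that $m_p\ge pe$ for every prime $p$ dividing $e$. Then*
$$\operatorname{Cay}(SL_n/\mu_m)=e.$$
*Every positive integer is the Cayley degree of a simple group.*

*Proof.* For $e=1$ the group is $PGL_n$. For $e\ge2$ combine 6.3, for $r=1$, with 2.4.1 and 2.4.2. The hypothesis holds for every multiple $m$ of $e^e$, because $p^{e-1}\ge e$. ∎

## 7. Examples

**7.1. Exceptional groups.** *If $G$ is adjoint of type $E_6$, or simple of type $E_7$ or $E_8$, then $\operatorname{Cay}(G)\ge3$.*

Apply 5.1 with $n=e=9$ and $q=3$. The resulting group $A$ lies in $S_3^3\subset S_9$. By 2.3 and 2.4, the diagonal torus $T_9$ of $SL_9$ satisfies $d_A(T_9)\ge3$.

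The group $S_3^3$ acts trivially on the subtorus
$$Z=\{\operatorname{diag}(c_11_3,\,c_21_3,\,c_31_3):c_1c_2c_3=1\}.$$
So $d_A(T_9/Z)\ge3$ by 2.3. The quotient $T_9/Z$ is the diagonal torus of
$$G_0=SL_3^3/\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_3^3:\zeta_1\zeta_2\zeta_3=1\}.$$
The standard decomposition
$$\mathfrak e_6=\mathfrak{sl}_3^{\oplus3}\oplus(k^3\otimes k^3\otimes k^3)\oplus(k^3\otimes k^3\otimes k^3)^*$$
exhibits $G_0$ as a subgroup of maximal rank in the adjoint group of type $E_6$. Now use 2.2.

For $E_7$ and $E_8$, take a Levi subgroup of type $E_6$ containing a maximal torus $T$, and let $Z'$ be its connected center. The character lattice of $T/Z'$ contains the root lattice of $E_6$. The index divides 3, and it also divides the order of the center of $G$, which is at most 2. So $T/Z'$ is the maximal torus of the adjoint group of type $E_6$, and 2.3 and 2.2 apply.

**7.2. Products of spin groups.** *If $n_1,\dots,n_r$ are divisible by $2^{r+2}$, then*
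$$\operatorname{Cay}(\mathrm{Spin}_{2n_1}\times\dots\times\mathrm{Spin}_{2n_r})=2^r.$$

The character lattice of a maximal torus of $\mathrm{Spin}_{2n}$ is $\mathbb Z^n+\mathbb Z(\frac12,\dots,\frac12)$. Under the subgroup $S_n$ of the Weyl group, this torus is therefore $T_{n,2}$. The lower bound follows from 6.3 and 2.2. The upper bound comes from composing the isogeny onto $\prod SO_{2n_i}$ with the classical Cayley transforms.

**7.3. The degree of irrationality of tori.** Let $q$ be a prime power and $K_0=k(s,t)$. Let $N_1,N_2,N_3$ be the norms from the extensions of $K_0$ obtained by adjoining a $q$-th root of $s$, of $t$ and of $st$. Let $\mathcal T$ be the $K_0$-torus
$$N_1(x_1)\,N_2(x_2)\,N_3(x_3)=y^q.$$

*For every $j\ge0$, the least degree of a dominant, generically finite $K_0$-rational map from $\mathcal T\times\mathbb A^j$ to an affine space is $q$.*

Forgetting $y$ gives a map of degree $q$. Conversely, let $A=\mu_q\times\mu_q$ act on $U=k^2$ by $\psi_1$ and $\psi_2$, so that $k(U)^A=K_0$. Then $\mathcal T$ is the twist of $T_{3q,q}$ by $k(U)/K_0$, for the action defined in 5.1. Extend scalars to $k(U)$ in a $K_0$-map of degree $d$ to $\mathbb A^N$. This gives an equivariant map
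$$T_{3q,q}\times\mathbb A^j\times U\dashrightarrow\mathbb A^N\times U$$
of degree $d$. Hence $d\ge q$ by 5.1.

**7.4. Remaining cases.** We do not know the exact value of $\operatorname{Cay}(SL_n)$ for any $n\ge5$. For prime $n$, Theorem 4.2 gives no information: the twisted tori are then retract rational [5], so $R$-equivalence on them is trivial. Also left open are the groups $SL_n/\mu_m$ covered neither by 5.3.2 and 6.4 nor by the earlier results, the groups $PSp_{2n}$ and $PSO_{2n}$ and the half-spin groups of large rank, and the exact values in types $F_4$, $E_6$, $E_7$ and $E_8$.
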